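\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On the Nonlinear Stability of Non-isentropic Magnetic Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a stably stratified, self-gravitating ball of ideal gas can hold a magnetic field that is nonlinearly stable in ideal magnetohydrodynamics. The equilibrium is obtained by prescribing the density and letting the entropy adjust to the Lorentz force of Prendergast's field. When the field is weak, this equilibrium minimizes the energy among all three-dimensional deformations, however large, that do not increase the volume of the star by more than a fixed fraction. Under any positive surface pressure, Lyapunov stability modulo rigid motions follows. If the magnetic pressure is also small compared with the surface pressure, the minimum is global.
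\end{abstract}

\maketitle

\section{Introduction}

A perfectly conducting, self-gravitating gas obeys the equations
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\nabla\cdot(\rho v)=0\\
\rho(v_t+v\cdot\nabla v)+\nabla p=-\rho\nabla\phi+(\nabla\times B)\times B\\
s_t+v\cdot\nabla s=0\\
B_t=\nabla\times(v\times B),\qquad \nabla\cdot B=0
\end{cases}
\end{equation}
for its density $\rho$, velocity $v$, entropy $s$ and magnetic field $B$. In suitable units, the potential and the pressure are
\begin{equation}\label{eos}
\phi(x)=-\int_{\R^3}\frac{\rho(y)}{|x-y|}\,dy,\qquad p=e^s\rho^\gamma .
\end{equation}
The gas fills a bounded region whose boundary moves with it. On the boundary, $B$ is tangential and $p+\frac12|B|^2$ equals a constant external pressure $p_e\ge0$.

Upper main sequence stars, white dwarfs and neutron stars have long-lived magnetic fields that are not thought to be sustained by a dynamo. The usual explanation requires \eqref{mhd} to have stable static solutions with $B\neq0$, and the search for them goes back to the 1950s. Prendergast \cite{P} found an equilibrium of a homogeneous incompressible ball with linked poloidal and toroidal fields, but did not prove it stable. Tayler \cite{T}, Markey and Tayler \cite{MT} and Wright \cite{Wr} found instabilities of purely toroidal and purely poloidal fields. Linked fields do persist in simulations of stably stratified stars \cite{BS,BN,DBM,Be}. Akg\"un, Reisenegger, Mastrano and Marchant \cite{Ak} supported these simulations by evaluating the energy integral of \cite{BFKK} on a particular family of displacements.

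The closest predecessor of the present paper is a note of Gruzinov \cite{Gr}. He considers two homogeneous layers with a large density contrast, and places in the inner layer the field of least energy for its helicity. This field has a current sheet on the interface. The configuration is not an equilibrium, but he argues from conservation of helicity that a stable one lies nearby. In the mathematical literature, magnetic stars were constructed by Federbush, Luo and Smoller \cite{FLS} and by Jang, Strauss and Wu \cite{JSW}. Nonlinear stability is known for barotropic stars without a field, by work of Rein \cite{R} and of Luo and Smoller \cite{LS}. Abe \cite{Abe} proved it for certain force-free fields in an incompressible fluid under axisymmetric perturbations. To our knowledge, no magnetic equilibrium of a compressible self-gravitating star has been proved nonlinearly stable against three-dimensional perturbations.

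The sign of the second variation of the energy cannot settle this question. Even for small deformations it need not detect a local minimum, as is known in elasticity \cite{BM}. Moreover, the deformations that occur are not small. Gas can slide along level surfaces at no cost in potential energy, so conservation of energy gives no bound on the gradient of the flow map. One needs an energy inequality that survives arbitrary stretching and tangling.

Our starting point is an idea from Wu's study of rotating stars \cite{Wu}. When the entropy may vary, the pressure is no longer tied to the density. One can therefore prescribe the density, integrate the force balance to find the pressure, and read off the entropy from \eqref{eos}. (The extra freedom of a non-barotropic gas is also familiar in the magnetic setting; see \cite{Ak}.) We use this with the Lorentz force in place of the centrifugal force, and we prescribe the density to be \emph{exactly} that of a given spherical star. Prendergast's field $b$ satisfies $(\nabla\times b)\times b=-\nabla\psi$, so the field $\ep b$ is balanced by subtracting $\ep^2\psi$ from the pressure. Since $\psi$ is not radial, this is impossible in a barotropic gas. What we gain is that the energy of every deformation $X$ splits, with no remainder, as
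\begin{equation}\label{split}
E(X)=E_0(X)+\ep^2E_1(X,b).
\end{equation}
Here $E_0$ is the energy of the unmagnetized star, and $E_1$ involves neither gravity nor $\ep$. We will show that $E_0$ is minimized by the identity, and that $E_1$ cannot decrease by more than a constant times the increase in $E_0$.

\section{Statement of Results}

Let $S_a$ be the ball of radius $a$ about the origin, and let $r=|x|$. The unmagnetized star occupies $\Omega=S_{R_*}$. Its density $\rho_0$ is radial, continuous on $\bar\Omega$, positive and $C^2$ in $\Omega$, and is extended by zero. If $m(r)$ is the mass in $S_r$ and $M=m(R_*)$, its pressure is
\begin{equation}\label{p0}
p_0(r)=p_e+\int_r^{R_*}\frac{\rho_0(t)m(t)}{t^2}\,dt .
\end{equation}
We assume throughout that the star is stably stratified, in the following sense:
\begin{equation}\label{S}
p_0\rho_0^{-\gamma_0}\ \text{is nondecreasing in $r$, for some }\gamma_0\text{ with }\tfrac43\le\gamma_0<\gamma .
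\end{equation}
This combines the classical condition $\gamma>\frac43$ with a uniform Schwarzschild criterion. For $\gamma>\frac43$ it holds for the Lane--Emden density of any index $n<5$ with $1+\frac1n<\gamma$, and for every $p_e\geq 0$. The standard model $n=3$, $\gamma=\frac53$ of a radiative star is an example. These polytropes may also be truncated at any radius, with $p_e$ the pressure there.

Fix any $R\in(0,R_*)$. Let $j_1,j_2$ be the spherical Bessel functions, and let $\lambda R\approx5.763$ be the first positive zero of $j_2$. Put
\begin{equation}\label{A}
A(r)=\frac1{\lambda^2}\bigg(1-\frac{R\,j_1(\lambda r)}{r\,j_1(\lambda R)}\bigg)\quad\text{for } r\le R,\qquad A(r)=0\quad\text{for } r\geq R .
\end{equation}
With $K=e_3\times x$, define
\begin{equation}\label{b}
b=\nabla\times(AK)+\lambda AK,\qquad \psi=A|K|^2,\qquad p_\ep=p_0-\ep^2\psi .
\end{equation}
This $b$ is the field of \cite{P}. It also belongs to the family of spherical vortices in \cite{Mo}. It is Lipschitz on $\R^3$, so there is no current sheet. We will see that for small $\ep$ the triple $(\rho,p,B)=(\rho_0,p_\ep,\ep b)$ is a static solution of \eqref{mhd}.

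A \emph{deformation} is a bi-Lipschitz map $X$ of $\bar\Omega$ into $\R^3$ with $J=\det\nabla X>0$ a.e. No bound on the Lipschitz constants and no symmetry are assumed. A field is \emph{admissible} if it lies in $L^2(\R^3)$, is divergence free in $\R^3$, and vanishes outside $\Omega$. The transport equations in \eqref{mhd} say that a deformation carries data $(\rho',p',B')$ on $\Omega$ to the state
\begin{equation}\label{push}
\rho\circ X=\frac{\rho'}{J},\qquad p\circ X=\frac{p'}{J^{\gamma}},\qquad B\circ X=\frac{(\nabla X)B'}{J}.
\end{equation}
We extend $\rho$ and $B$ by zero and write $B=X_*B'$. When $\rho'=\rho_0$ we write $\rho=\rho_X$. The potential energy of the state is
\begin{equation}\label{energy}
\int_{X(\Omega)}\Big(\frac p{\gamma-1}+p_e+\frac{|B|^2}2\Big)dy+W(\rho),\qquad W(\rho)=-\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\end{equation}
Let $E(X)$ be its value for the data $(\rho_0,p_\ep,\ep b)$. It does not change when $X$ is followed by a rigid motion. We measure the distance of a state from the equilibrium by
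\begin{equation}\label{dist}
\mathcal D=\int_\Omega p_0\big(J^{\frac{1-\gamma}2}-1\big)^2dx+\int_{S_R}\min\{1,|\rho-\rho_0|^2\}\,dy+\int_{\R^3}|B-\ep b|^2dy .
\end{equation}

\begin{theorem}\label{thm1}
There are positive constants $\ep_0,\kappa,c$, depending on $\rho_0,\gamma,\gamma_0,R$ but not on $p_e$, such that for $0<\ep\le\ep_0$ the triple $(\rho_0,p_\ep,\ep b)$ is a static solution of \eqref{mhd} with the following properties.
\begin{enumerate}
\item Every deformation with
\begin{equation}\label{vol}
|X(\Omega)|\le(1+\kappa)|\Omega|
\end{equation}
satisfies, after composition with a rigid motion,
\begin{equation}\label{main}
E(X)-E(\id)\ge c\,\mathcal D .
\end{equation}
If $E(X)=E(\id)$, the deformed density, pressure and field are those of the equilibrium, up to a rigid motion.
\item If also $\ep^2\le c\,p_e$, then $E(X)>E(\id)$ for every deformation that violates \eqref{vol}. The equilibrium is then the global minimizer, and it is unique up to rigid motions.
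\end{enumerate}
\end{theorem}

We next allow the data to be perturbed as well. By a \emph{motion} with data $(\rho',p',B')$ we mean a family of deformations $X(t)$, $0\le t<T\le\infty$, with velocity $v\circ X=X_t$, that has two properties. The volume $|X(t)(\Omega)|$ is continuous in $t$, and the sum of \eqref{energy} and $\frac12\int\rho|v|^2$ never exceeds its initial value. The flow of any Lipschitz solution of the free boundary problem for \eqref{mhd} gives a motion. We say that a motion \emph{starts $\sigma$-close} to the equilibrium if $B'$ is admissible and
\begin{equation}\label{close}
\begin{gathered}
|\rho'-\rho_0|\le\sigma\rho_0,\qquad |p'-p_\ep|\le\sigma p_\ep,\qquad \|B'-\ep b\|_{L^2}\le\sigma\ep,\\
\|\nabla X(0)-\mathrm{Id}\|_{L^\infty}\le\sigma,\qquad \int_\Omega\rho'|X_t(0)|^2dx\le\sigma .
\end{gathered}
\end{equation}
The perturbed field may fill the whole star, and its field lines may have any topology.

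\begin{theorem}\label{thm2}
Let $0<\ep\le\ep_0$ and $p_e>0$. There are $\sigma_0,C>0$ such that every motion that starts $\sigma$-close to the equilibrium, with $\sigma\le\sigma_0$, satisfies
\begin{equation}\label{stab}
\int\rho|v|^2dy+\mathcal D\le C\sigma\qquad\text{for all }t\in[0,T),
\end{equation}
after a rigid motion depending on $t$. After the same rigid motion, $\|\rho-\rho_0\|_{L^1(\R^3)}$ tends to $0$ with $\sigma$, uniformly in $t$ and in the motion. If $p_e=0$, these conclusions hold at every time at which \eqref{vol} holds.
\end{theorem}

Thus the permitted field strength is set by the interior of the star. The surface pressure may be arbitrarily small, and it affects only $\sigma_0$ and $C$.

\begin{remark}
As in \cite{R,LS}, the stability theorem is an a priori estimate, valid for as long as a solution exists. We do not prove global existence. When $p_e=0$ we do not know whether \eqref{vol} persists in time. The constants $\ep_0$ and $\kappa$ come from a compactness argument and are not explicit.
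\end{remark}

\begin{remark}
The field is confined to the star, and the gas is a perfect conductor. Kaufman et al.\ \cite{Ka} observed numerically a slow resistive instability of Prendergast's field, with a growth rate that decreases with the resistivity. Our theorems say nothing about that effect.
\end{remark}

Below, $c$ and $C$ are positive constants that may change from line to line. Until the proof of theorem \ref{thm2}, they depend only on $\rho_0,\gamma,\gamma_0,R$ and on any auxiliary radii or test functions that have been fixed. The norm $\|\cdot\|$ is that of $L^2(\R^3)$.

\section{Magnetic Equilibrium with Prescribed Density}

We begin by checking the equilibrium. The function $h=j_1(\lambda r)/r$ solves $h''+4h'/r+\lambda^2h=0$, and $h'=-\lambda j_2(\lambda r)/r$ is negative on $(0,R)$ and zero at $R$. The equation then forces $h(R)<0$. Hence $A>0$ on $[0,R)$, and
\begin{equation}\label{ode}
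A''+\frac4rA'+\lambda^2A=1\ \text{ on }(0,R),\qquad A(R)=A'(R)=0,\quad A''(R-)=1 .
\end{equation}
In particular $A\in C^{1,1}(\R^3)$ and $b$ is Lipschitz. Put
\[
\tau_a(x)=\tfrac12(a^2-|x|^2)_+,\qquad \tau=\tau_R .
\]
Then $A=\hat A(\tau)$, where $\hat A$ is smooth on $[0,R^2/2]$ and $\hat A(0)=\hat A'(0)=0$.

\begin{lemma}\label{lem:b}
The field $b$ satisfies
\begin{gather}
x\cdot b=2Ax_3,\qquad b_3=2\hat A(\tau)-\hat A'(\tau)(x_1^2+x_2^2),\label{b1}\\
\nabla\times(b+\tau e_3)=\lambda b,\qquad (\nabla\times b)\times b=-\nabla\psi .\label{b2}
\end{gather}
For small $\ep$, the triple $(\rho_0,p_\ep,\ep b)$ is a static solution of \eqref{mhd}.
\end{lemma}

\begin{proof}
The formula $\nabla\times(AK)=\nabla A\times K+2Ae_3$ gives \eqref{b1}, and also
\[
K\times b=|K|^2\nabla A+A\nabla|K|^2=\nabla\psi .
\]
In $S_R$ we have $\nabla\cdot(AK)=0$ and $\Delta(AK)=(A''+4A'/r)K$. By \eqref{ode}, $\nabla\times b=\lambda b-K$ there. Since $\nabla\times(\tau e_3)=K$ in $S_R$, and $b$ and $\tau$ are Lipschitz and vanish outside $S_R$, we obtain \eqref{b2}. By \eqref{p0}, the potential $\phi_0$ of $\rho_0$ satisfies $\nabla p_0=-\rho_0\nabla\phi_0$. So $\nabla p_\ep=-\rho_0\nabla\phi_0+\ep^2(\nabla\times b)\times b$. For small $\ep$ we have $p_\ep>0$ in $\Omega$, and we set $s=\log(p_\ep\rho_0^{-\gamma})$.
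\end{proof}

Changing variables in \eqref{energy} now gives \eqref{split}, with
\begin{align}
E_0(X)&=\int_\Omega\Big(\frac{p_0J^{1-\gamma}}{\gamma-1}+p_eJ\Big)dx+W(\rho_X),\label{E0}\\
E_1(X,b')&=\frac12\|X_*b'\|^2-\int_{S_R}\frac{\psi J^{1-\gamma}}{\gamma-1}\,dx .\label{E1}
\end{align}

We will use two facts about frozen-in fields. One is Woltjer's conservation of helicity \cite{Wo}, and the other is conservation of flux through material surfaces. Define the symmetric form
\[
H(P,Q)=\frac1{4\pi}\iint P(x)\cdot\frac{Q(y)\times(x-y)}{|x-y|^3}\,dx\,dy,\qquad H(Q)=H(Q,Q).
\]
It is bounded on $L^{3/2}(\R^3)$ by the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}. On $L^2(\Omega)$ it is given by a compact operator, since its kernel is weakly singular. If $\alpha,P,Q\in L^2$ have compact support, $P=\nabla\times\alpha$ and $\nabla\cdot Q=0$, then $H(P,Q)=\int\alpha\cdot Q$.

For $a<R_*$, let $\tilde\tau_a=\tau_a\circ X^{-1}$ on $X(\Omega)$ and $\tilde\tau_a=0$ elsewhere. We write $\tilde\tau=\tilde\tau_R$.

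\begin{lemma}\label{lem:frozen}
Let $X$ be a deformation and let $b'$ be admissible. Then $X_*b'$ is divergence free, $H(X_*b')=H(b')$, and for $a<R_*$ and $g\in C_c^\infty(\R^3)$,
\begin{equation}\label{flux}
\int\tilde\tau_a\,(X_*b')\cdot\nabla g\,dy=\int_{S_a}(x\cdot b')\,g(X)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By a change of variables, $\int X_*b'\cdot\nabla g\,dy=\int_\Omega b'\cdot\nabla(g\circ X)\,dx$. This vanishes, because $g\circ X$ has a Lipschitz extension to $\R^3$. In the same way the left side of \eqref{flux} equals $\int\tau_a\,b'\cdot\nabla(g\circ X)\,dx$, and we integrate by parts.

Both helicities are continuous in $b'\in L^2$. After a dilation and a mollification we may therefore assume that $b'=\nabla\times\alpha$ with $\alpha\in C_c^\infty(\Omega)$. Pull-back of smooth forms by a Lipschitz map commutes with the exterior derivative. Hence $\tilde\alpha=(\nabla X^{-1})^T(\alpha\circ X^{-1})$ is a compactly supported potential of $X_*b'$, and $\int\tilde\alpha\cdot X_*b'\,dy=\int\alpha\cdot b'\,dx$.
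\end{proof}

The quadratic form
\[
\mathcal G(Q)=\|Q\|^2-\lambda H(Q)
\]
takes negative values on divergence free fields supported in $\bar S_R$, because $\lambda R$ exceeds the first positive zero of $j_1$. So helicity alone will not stabilize $b$. The identity \eqref{flux} will supply a further positive term, and the next lemma shows that this term is just large enough. Combining the energy with conserved quantities in this way is the energy--Casimir method; see \cite{AK,HMRW}.

\begin{lemma}\label{lem:form}
Let $Q\in L^2(\R^3)$ be divergence free with compact support. Suppose that $x\cdot Q=-2A\zeta$ a.e.\ in $\R^3$, where $\int A\zeta^2<\infty$. Then
\[
\mathcal G(Q)+2\int A\zeta^2\,dx\ge0 .
\]
If equality holds, then $\zeta=n\cdot x$ on $S_R$ for some $n\in\R^3$, and $Q=0$ if $n=0$.
\end{lemma}

\begin{proof}
Let $Y=Y_{lm}$ run over real orthonormal spherical harmonics. Write $L=l(l+1)$ and $\hat x=x/r$, and let $\nabla_S$ be the gradient on the unit sphere. The poloidal--toroidal expansion of $Q$ is
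\[
Q=\sum_{l\ge1,\,m}\Big(\frac{Lu}{r^2}Y\hat x+\frac{u'}r\nabla_SY+\frac wr\nabla_SY\times\hat x\Big),
\]
with coefficients $u=u_{lm}(r)$ and $w=w_{lm}(r)$. A potential of $Q$ is $\sum(\frac ur\nabla_SY\times\hat x+wY\hat x)$. Therefore
\[
\|Q\|^2=\sum L\int_0^\infty\Big(u'^2+\frac{Lu^2}{r^2}+w^2\Big)dr,\qquad H(Q)=2\sum L\int_0^\infty uw\,dr .
\]
Since $x\cdot Q=\sum LuY/r$, the hypothesis gives $u=0$ for $r\ge R$. Hence $u\in H_0^1(0,R)$, and
\[
2\int A\zeta^2dx=\sum L^2\int_0^R\frac{u^2}{2A}\,dr .
\]
Let $u_0=r^2A$. By \eqref{ode}, $u_0''/u_0=2/r^2+1/A-\lambda^2$. For $u\in C_c^\infty(0,R)$, integration by parts gives
\[
\int_0^R\Big(u'^2+\frac{u_0''}{u_0}u^2\Big)dr=\int_0^R\Big(u'-\frac{u_0'}{u_0}u\Big)^2dr .
\]
As $u_0$ has double zeros at both end points, Hardy's inequality extends this to $H^1_0(0,R)$. Altogether, $\mathcal G(Q)+2\int A\zeta^2$ equals
\[
\sum L\bigg\{\int_0^\infty(w-\lambda u)^2dr+\int_0^R\bigg[\Big(u'-\frac{u_0'}{u_0}u\Big)^2+(L-2)\Big(\frac1{r^2}+\frac1{2A}\Big)u^2\bigg]dr\bigg\}\ge0 .
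\]
Equality forces $w=\lambda u$, $u_{lm}=0$ for $l\ge2$, and $u_{1m}=c_mu_0$. Then $\zeta=-\sum_mc_m\,rY_{1m}$ is linear, and $Q$ vanishes if all the $c_m$ do.
\end{proof}

\section{Variational Estimates for the Gas}

This section concerns the unmagnetized star. We write
\[
\delta=\delta(X)=E_0(X)-E_0(\id),
\]
and we use two functions of the Jacobian,
\[
\omega(J)=\frac{J^{1-\gamma}-1}{\gamma-1}+J-1,\qquad \omega_0(J)=\big(J^{\frac{1-\gamma}2}-1\big)^2 .
\]
The function $\omega$ is convex and nonnegative, with $\omega\le J$ for $J\ge1$. Comparing the behavior at $0$, $1$ and $\infty$, we find
\begin{equation}\label{elem}
|J-1|\le C(\sqrt\omega+\omega)\ \text{ for all }J,\qquad (J-1)^2+\omega\le C_\Lambda\,\omega_0\ \text{ for }J\le\Lambda .
\end{equation}

Condition \eqref{S} says that $-p_0'/p_0\le-\gamma_0\rho_0'/\rho_0$. So $\rho_0$ is strictly decreasing, and on each $\bar S_a$ with $a<R_*$ it is a bi-Lipschitz function of $r^2$. It follows that $p_0\rho_0^{-\gamma}$ is increasing. By \eqref{p0}, we have $p_0\ge c\rho_0^\gamma$ on $\Omega$ and $p_0\ge c_a$ on $S_a$, with constants independent of $p_e$.

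Our goal is the following proposition. It says that when $\delta$ is small, most fluid elements nearly keep their volume and their distance from the center.

\begin{prop}\label{prop:gas}
Every deformation satisfies
\begin{equation}\label{g0}
\int_\Omega p_0\,\omega_0(J)\,dx+p_e\int_\Omega\omega(J)\,dx\le C\delta .
\end{equation}
If $|X(\Omega)|\le2|\Omega|$, then after a translation of $X$ the following estimates hold for every $a\in(R,R_*)$, with $U_a=S_R\cap X^{-1}(S_a)$:
\begin{gather}
\int_{S_a}\min\{1,|\rho_X-\rho_0|^2\}\,dy\le C_a\delta,\label{g1}\\
\int_{S_a}|\tilde\tau_a-\tau_a|^2dy\le C_a\delta,\label{g2}\\
|S_R\setminus U_a|+\int_{U_a}\omega(J)\,dx\le C_a\delta .\label{g3}
\end{gather}
\end{prop}

In the rest of this section $\rho=\rho_X$, and $\rho^*$ is its symmetric decreasing rearrangement. We use two classical inequalities \cite[Theorems 3.4 and 3.7]{LL}. If $f\geq0$, and $k\ge0$ is radial and nonincreasing, then
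\[
\int kf\le\int kf^*,\qquad \iint k(x-y)f(x)f(y)\le\iint k(x-y)f^*(x)f^*(y).
\]
The second is Riesz's inequality, and it gives $W(\rho)\ge W(\rho^*)$.

We first sort the gas by specific volume. Let $\nu(r)$ be the nondecreasing radial function that has the same distribution as $J/\rho_0$ with respect to the measure $\rho_0\,dx$ on $\Omega$. Put
\[
J^*=\rho_0\nu,\qquad \mu(r)^3=\frac1{|S_r|}\int_{S_r}J^*dx,\qquad X^*(x)=\mu(r)x .
\]
Since $1/\rho_0$ is increasing and rearrangement preserves order, $J^*$ lies between the essential infimum and supremum of $J$. Also $\mu^2(r\mu)'=J^*$. So $X^*$ is a deformation with Jacobian $J^*$. The volumes of $X(\Omega)$ and of the sets $\{\rho>t\}$ depend only on the distribution of $J/\rho_0$. Hence $|X^*(\Omega)|=|X(\Omega)|$ and $\rho_{X^*}=\rho^*$.

\begin{lemma}\label{lem:radial}
We have
\[
\delta(X)\ge\delta(X^*)+W(\rho)-W(\rho^*),\qquad \delta(X^*)\ge0 .
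\]
This remains true for any other $\gamma\ge\frac43$ and $p_e\ge0$ for which $p_0\rho_0^{-\gamma}$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $k=p_0\rho_0^{-\gamma}$. The sets $\{k>t\}$ are outer shells. Among functions with a given distribution, the nonincreasing one has the least integral over every outer shell. Therefore
\[
\int p_0J^{1-\gamma}dx=\int k\,(J/\rho_0)^{1-\gamma}\rho_0\,dx\ge\int k\,\nu^{1-\gamma}\rho_0\,dx=\int p_0(J^*)^{1-\gamma}dx .
\]
This gives the first inequality.

For the second, let $\mu_*=\mu(R_*)$. We have $\nabla\cdot(x/\mu)=4\mu^{-1}-J^*\mu^{-4}$. By Newton's theorem and \eqref{p0},
\[
W(\rho^*)=-\int_\Omega\frac{m\rho_0}{r\mu}\,dx=\int_\Omega\nabla p_0\cdot\frac x\mu\,dx=\frac{3p_e|\Omega|}{\mu_*}-\int_\Omega p_0\Big(\frac4\mu-\frac{J^*}{\mu^4}\Big)dx .
\]
The quotient $(J^{1-\gamma}-1)/(\gamma-1)$ is nondecreasing in $\gamma$, so it is at least $3(J^{-1/3}-1)$. Hence
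\[
\delta(X^*)\ge\int_\Omega p_0\Big(3(J^*)^{-1/3}+\frac{J^*}{\mu^4}-\frac4\mu\Big)dx+p_e|\Omega|\Big(\mu_*^3+\frac3{\mu_*}-4\Big).
\]
Both brackets are nonnegative by the inequality of arithmetic and geometric means.
\end{proof}

The strict inequality $\gamma_0<\gamma$ turns this into a quantitative statement.

\begin{lemma}\label{lem:J}
Estimate \eqref{g0} holds, and $W(\rho)-W(\rho^*)\le\delta$.
\end{lemma}

\begin{proof}
Let $\gamma_1=\frac12(\gamma_0+\gamma)$, $\theta=1-\gamma_0/\gamma_1$ and $p_1=p_0-\theta p_e$. Then $p_1\ge(1-\theta)p_0$, so $-p_1'/p_1\le-\gamma_1\rho_0'/\rho_0$. Thus lemma \ref{lem:radial} applies to the star with density $\rho_0$, pressure $p_1$, index $\gamma_1$ and external pressure $(1-\theta)p_e$. Let $\delta_1$ and $\omega_1$ be the analogues of $\delta$ and $\omega$ for that star. Then $\delta_1\ge W(\rho)-W(\rho^*)\ge0$. Now
\[
\delta=\int_\Omega\big(p_0\,\omega(J)-(p_0-p_e)(J-1)\big)dx+W(\rho)-W(\rho_0),
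\]
and only the term $p_0\omega$ differs between the two stars. So
\[
\delta-\delta_1=\int_\Omega\big(p_1(\omega-\omega_1)(J)+\theta p_e\,\omega(J)\big)dx .
\]
Since $(\omega-\omega_1)'=J^{-\gamma_1}-J^{-\gamma}$, the function $\omega-\omega_1$ is positive except for a nondegenerate double zero at $J=1$. It has a positive limit at infinity, and it is comparable to $J^{1-\gamma}$ near zero. Hence $\omega-\omega_1\ge c\,\omega_0$.
\end{proof}

Next we need a remainder in Riesz's inequality. The device of splitting a quadratic piece off the kernel is taken from Yan and Yao \cite{YY}. Let $\ell=2R_*$.

\begin{lemma}\label{lem:riesz}
If $|X(\Omega)|\le2|\Omega|$, then after a translation of $X$,
\[
\int\tau_\ell\,(\rho^*-\rho)\,dy\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $k(y)=\min\{|y|^2,64\ell^2\}$ and $V(\rho)=\iint k(x-y)\rho(x)\rho(y)$. For small $c$, the kernel $|y|^{-1}-c(64\ell^2-k(y))$ is nonnegative and nonincreasing. Riesz's inequality and lemma \ref{lem:J} give $V(\rho)-V(\rho^*)\le C\delta$. Since $\rho^*$ is supported in $S_\ell$, we have $V(\rho^*)=2M\int\min\{|y|^2,\ell^2\}\rho^*$. Also $\min\{|y|^2,\ell^2\}=\ell^2-2\tau_\ell$. So it suffices to find $y_0$ with
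\begin{equation}\label{moment}
V(\rho)\ge2Mh,\qquad\text{where } h=\int\min\{|y-y_0|^2,\ell^2\}\rho\,dy\le M\ell^2 .
\end{equation}

If every ball of radius $2\ell$ carries mass less than $M/2$, then $V(\rho)\ge2M^2\ell^2$, and any $y_0$ will do. Otherwise let $S'$ be a ball of radius $2\ell$ with mass at least $M/2$, and let $S''$ be the concentric ball of radius $4\ell$. Let $M'$ be the mass outside $S''$, and let $y_0$ be the center of mass of the part inside. The pairs in $S''\times S''$ contribute to $V(\rho)$ the amount
\[
2(M-M')\int_{S''}|y-y_0|^2\rho\,dy\ge2(M-M')(h-M'\ell^2)\ge2Mh-4MM'\ell^2 .
\]
The pairs with one point in $S'$ and one outside $S''$ contribute at least $4MM'\ell^2$. This proves \eqref{moment}.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:gas}]
We already have \eqref{g0}. Translate $X$ as in lemma \ref{lem:riesz}, and let $R<a<a'<R_*$. Choose a continuous function $\Theta=\Theta_a$ on $[0,\infty)$ with $\Theta(\rho_0)=\tau_a$. We take it to be zero on $[0,\rho_0(a)]$, increasing and bi-Lipschitz on $[\rho_0(a),2\rho_0(0)]$, and constant afterwards. Note that
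\begin{equation}\label{Th}
|\Theta(\rho_0/J)-\Theta(\rho_0)|\le C|J-1|\qquad\text{for all }J>0 .
\end{equation}

\emph{Step 1: $\|\Theta(\rho^*)-\tau_a\|^2\le C\delta$.} The left side is bounded, so we may assume that $\delta$ is small. Since $\nu$ is nondecreasing, $\nu(r)(M-m(r))\le\int\nu\rho_0\le2|\Omega|$. So $J^*\le C$ on $S_{a'}$. We apply \eqref{g0} to $X^*$, and use $\delta(X^*)\le\delta$ and \eqref{elem}, to get
\[
\int_{S_{a'}}(J^*-1)^2dx\le C\delta .
\]
Hardy's inequality for averages, in the variable $|S_r|$, gives the same bound for $\mu^3-1$, and hence for $|X^*-x|$. With \eqref{Th} we obtain
\[
\int_{X^*(S_{a'})}|\Theta(\rho^*)-\tau_a|^2dy=\int_{S_{a'}}|\Theta(\rho_0/J^*)-\tau_a(X^*)|^2J^*dx\le C\delta .
\]
For small $\delta$ we have $X^*(S_{a'})\supset S_a$, and $1/\nu=\rho_0/J^*<\rho_0(a)$ at some radius less than $a'$. Since $\nu$ is monotone, both $\Theta(\rho^*)$ and $\tau_a$ vanish outside $X^*(S_{a'})$.

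\emph{Step 2.} Consider the bilinear expression
\[
\Pi(g,\Psi)=\int g\,\big(\Psi(\rho^*)-\Psi(\rho)\big)dy .
\]
It is nonnegative if $g\ge0$ is radial and nonincreasing, and $\Psi$ is continuous and nondecreasing with $\Psi(0)=0$. The functions $\tau_\ell-\tau_a$ and $C\,\id-\Theta$ have these properties. Hence $\Pi(\tau_a,\Theta)\le C\,\Pi(\tau_\ell,\id)\le C\delta$ by lemma \ref{lem:riesz}. Since $\|\Theta(\rho)\|=\|\Theta(\rho^*)\|$,
\begin{equation}\label{key}
\|\Theta(\rho)-\tau_a\|^2=\|\Theta(\rho^*)-\tau_a\|^2+2\Pi(\tau_a,\Theta)\le C\delta .
\end{equation}
On $S_a$ we have $|\Theta_{a'}(\rho)-\Theta_{a'}(\rho_0)|\ge c\min\{1,|\rho-\rho_0|\}$. So \eqref{key}, with $a'$ in place of $a$, proves \eqref{g1}.

\emph{Step 3.} Let $\Lambda=2\rho_0(0)/\rho_0(a)$. If $X(x)\in S_a$ and $J(x)>\Lambda$, then $\rho\le\frac12\rho_0(a)$ at the point $X(x)$. By \eqref{g1},
\begin{equation}\label{holes}
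\int_{X^{-1}(S_a)\cap\{J>\Lambda\}}J\,dx\le C\delta .
\end{equation}
Together with \eqref{elem} and \eqref{g0}, this bounds the integral in \eqref{g3}.

Choose $c_1\in(0,\frac12)$ with $\rho_0(R)>(1+c_1)\rho_0(a)$. The part of $S_R$ where $|J-1|>c_1$ has measure at most $C\delta$ by \eqref{g0}. At the images of the remaining points of $S_R\setminus U_a$ we have $\Theta(\rho)\ge c$ and $\tau_a=0$. By \eqref{key}, these points also have measure at most $C\delta$. This proves \eqref{g3}.

\emph{Step 4.} By \eqref{key}, estimate \eqref{g2} will follow from a bound $C\delta$ on
\[
\int_{S_a}|\Theta(\rho)-\tilde\tau_a|^2dy=\int_{X^{-1}(S_a)}|\Theta(\rho_0/J)-\Theta(\rho_0)|^2J\,dx .
\]
The set $\{J>\Lambda\}$ is handled by \eqref{holes}. We claim that elsewhere the integrand is at most $Cp_0\omega_0(J)$. On $S_{a'}$ this follows from \eqref{Th} and \eqref{elem}. Outside $S_{a'}$ the integrand vanishes unless $\rho_0/J>\rho_0(a)$. In that case $J<\rho_0(a')/\rho_0(a)<1$, so
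\[
p_0\,\omega_0(J)\ge c\rho_0^\gamma J^{1-\gamma}\ge cJ .
\]
This proves the claim, and \eqref{g0} finishes the proof.
\end{proof}

\section{Variational Estimates for the Field}

We now bound $E_1$ from below. Fix $a_0\in(R,R_*)$ and a radial function $\chi\in C_c^\infty(S_{a_0})$ that equals $1$ on $S_R$. Put
\[
F(y)=\chi(y)y,\qquad f=F_3,\qquad I=\int Ax_3^2\,dx .
\]
Let $X$ be a deformation with $|X(\Omega)|\le2|\Omega|$, translated as in proposition \ref{prop:gas}. Following $X$ by a rotation about the origin does not affect that proposition, and it rotates the vector
\begin{equation}\label{xi}
\xi=\int Ax_3\,F(X)\,dx .
\end{equation}
So we can also arrange that $\xi=|\xi|e_3$. We then say that $X$ is in \emph{standard position}.

Let $b'$ be admissible with $\|b'-b\|\le\sigma\le1$, and define
\[
Q=X_*b'-b,\qquad \zeta=f(X)-x_3,\qquad Z=\int A\zeta^2dx,\qquad N^2=\|Q\|^2+Z .
\]

\begin{prop}\label{prop:field}
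There is $\kappa\in(0,1)$ such that, if $X$ satisfies \eqref{vol} and is in standard position,
\[
E_1(X,b')-E_1(\id,b)\ge cN^2-C(\delta+\sigma).
\]
\end{prop}

The first step is an expansion of $E_1$. It assumes no smallness of $X-\id$ or of its gradient.

\begin{lemma}\label{lem:exp}
If $X$ is in standard position, then
\[
E_1(X,b')-E_1(\id,b)=\tfrac12\mathcal G(Q)+Z+O\big(N\sqrt\delta+\delta+\sigma\big).
\]
\end{lemma}

\begin{proof}
Write $U=U_{a_0}$ and $\eta=\tau-\tilde\tau$. For $a>R$ we have $\tau=(\tau_a-\frac12(a^2-R^2))_+$, and likewise for $\tilde\tau$. So \eqref{g2} gives
\begin{equation}\label{eta}
\int_{S_a}\eta^2dy\le C_a\delta\qquad\text{for } R<a<R_* .
\end{equation}

By lemma \ref{lem:frozen}, $2H(b,Q)+H(Q)=H(b')-H(b)=O(\sigma)$. By \eqref{b2}, $\lambda H(b,Q)=\int(b+\tau e_3)\cdot Q$. Eliminating $\int b\cdot Q$, we get
\begin{equation}\label{e1}
\tfrac12\|b+Q\|^2-\tfrac12\|b\|^2=\tfrac12\mathcal G(Q)-\int\tau Q_3\,dy+O(\sigma).
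\end{equation}
Next we apply \eqref{flux} with $a=R$ and $g=f$, first to $(X,b')$ and then to $(\id,b)$. By \eqref{b1},
\[
\int\tilde\tau\,(b+Q)\cdot\nabla f\,dy=\int2Ax_3f(X)\,dx+O(\sigma),\qquad \int\tau b_3\,dy=\int2Ax_3^2\,dx .
\]
We have $\nabla f=e_3$ on $S_R$, and $2x_3\zeta=f(X)^2-x_3^2-\zeta^2$. Also $\int\eta\,Q\cdot\nabla f=O(N\sqrt\delta)$ by \eqref{eta}. Subtracting the two identities therefore gives
\begin{equation}\label{e2}
-\int\tau Q_3\,dy=Z-\int\eta\,b_3\,dy-\int A\big(f(X)^2-x_3^2\big)dx+O(N\sqrt\delta+\sigma).
\end{equation}
Since $Af(X)$ vanishes outside $U$, a change of variables gives
\begin{equation}\label{e3}
-\int A\big(f(X)^2-x_3^2\big)dx=\int_UAf(X)^2(J-1)\,dx-\int_{S_{a_0}}\big(\hat A(\tilde\tau)-\hat A(\tau)\big)f^2dy .
\end{equation}
For the second term of $E_1$ we use the definition of $\omega$ on $U$, and the bound $J^{1-\gamma}\le2+2\omega_0(J)$ on $S_R\setminus U$. By \eqref{g0} and \eqref{g3},
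\begin{equation}\label{e4}
-\int_{S_R}\psi\,\frac{J^{1-\gamma}-1}{\gamma-1}\,dx=\int_U\psi\,(J-1)\,dx+O(\delta).
\end{equation}

The total coefficient of $J-1$ in \eqref{e3} and \eqref{e4} is
\[
Af(X)^2+\psi=A|x|^2+A\zeta\,(f(X)+x_3).
\]
Since $f$ and $\zeta$ are bounded, the last term contributes $O(\sqrt{Z\delta}+\delta)$, by \eqref{elem} and \eqref{g3}. For the first term, write $A|x|^2=P(\tau)$ with $P(t)=(R^2-2t)\hat A(t)$. A change of variables and \eqref{g3} give
\[
\int_UP(\tau)(J-1)\,dx=\int_{S_{a_0}}\big(P(\tilde\tau)-P(\tau)\big)dy+O(\delta).
\]
Adding up, we obtain the assertion of the lemma with the extra term
\[
\int_{S_{a_0}}\Big[-\eta\,b_3-\big(\hat A(\tilde\tau)-\hat A(\tau)\big)f^2+P(\tilde\tau)-P(\tau)\Big]dy .
\]
By Taylor's formula its integrand is
\[
\eta\,\big[-b_3+\hat A'(\tau)f^2-P'(\tau)\big]+O(\eta^2).
\]
In $S_R$ we have $P'(\tau)=|y|^2\hat A'(\tau)-2\hat A(\tau)$, so the bracket vanishes by \eqref{b1}. Outside $S_R$ each of its terms vanishes, because $\hat A(0)=\hat A'(0)=0$. The extra term is thus $O(\delta)$ by \eqref{eta}.
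\end{proof}

It remains to show that the main term controls $N^2$. The form in lemma \ref{lem:form} has three null directions. Two of them tilt the magnetic axis, and the third changes the amplitude of the field. The choice of standard position will deal with all three.

\begin{lemma}\label{lem:coer}
There are $\kappa\in(0,1)$ and $c,C>0$ with the following property. If $X$ satisfies \eqref{vol} and is in standard position, and $\delta+\sigma\le\kappa$, then
\[
\tfrac12\mathcal G(Q)+Z\ge cN^2-C(\delta+\sigma).
\]
\end{lemma}

\begin{proof}
We first collect some approximate identities, valid for $\delta\le1$. Let $R<a<R_*$ and $g\in C_c(S_a)$. By \eqref{elem}, \eqref{g3} and \eqref{eta},
\begin{equation}\label{tr}
\begin{split}
\int A\,g(X)\,dx-\int Ag\,dy&=\int_{U_a}A\,g(X)(1-J)\,dx+\int\big(\hat A(\tilde\tau)-\hat A(\tau)\big)g\,dy\\
&=O(\sqrt\delta).
\end{split}
\end{equation}
Take $g=fF_i$ and recall that $\xi=|\xi|e_3$. We find that $\int A\zeta F(X)\,dx=(I-|\xi|)e_3+O(\sqrt\delta)$ and $Z=2(I-|\xi|)+O(\sqrt\delta)$. Hence
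\begin{equation}\label{orth}
\int A\zeta\,F(X)\,dx=\tfrac12Z\,e_3+O(\sqrt\delta),\qquad Z\le2I+O(\sqrt\delta).
\end{equation}
Now let $g\in C_c^\infty(S_a)$. By \eqref{flux}, \eqref{b1} and \eqref{g2},
\[
\int\tau_a(b+Q)\cdot\nabla g\,dy=\int2Ax_3\,g(X)\,dx+O\big(\sigma+(1+N)\sqrt\delta\big).
\]
Substitute $x_3=f(X)-\zeta$, apply \eqref{tr} to $fg$, and subtract $\int\tau_a\,b\cdot\nabla g=\int2Afg$. The result is
\begin{equation}\label{rad}
\int\tau_a\,Q\cdot\nabla g\,dy=-2\int A\zeta\,g(X)\,dx+O\big(\sigma+(1+N)\sqrt\delta\big).
\end{equation}

Suppose that the lemma is false. Then there are $X_k$ in standard position and fields $b_k'$ such that $|X_k(\Omega)|\le(1+\frac1k)|\Omega|$, $\delta_k+\sigma_k\le\frac1k$, and
\begin{equation}\label{contra}
\tfrac12\mathcal G(Q_k)+Z_k<\tfrac1kN_k^2-k(\delta_k+\sigma_k).
\end{equation}
The supports of the $Q_k$ have bounded volume, so $|H(Q_k)|\le C\|Q_k\|_{L^{3/2}}^2\le CN_k^2$. It follows that $N_k>0$ and $\delta_k+\sigma_k=o(N_k^2)$. In particular, the error terms in \eqref{orth} and \eqref{rad} are $o(N_k)$. Passing to a subsequence, we may assume that
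\[
\frac{Q_k}{N_k}\rightharpoonup\bar Q\ \text{ in }L^2,\qquad \frac{\|Q_k\|^2}{N_k^2}\to\alpha,\qquad \frac{Z_k}{N_k^2}\to\beta,\qquad \alpha+\beta=1 .
\]
The field $\bar Q$ is divergence free, and $\|\bar Q\|^2\le\alpha$.

By \eqref{g1}, $|S_a\setminus X_k(\Omega)|\to0$ for each $a<R_*$. With the volume bound, this gives $|X_k(\Omega)\setminus\Omega|\to0$. By H\"older's inequality, the part of $Q_k/N_k$ outside $\Omega$ tends to zero in $L^{3/2}$. So $\bar Q$ vanishes outside $\Omega$, and the compactness of $H$ on $L^2(\Omega)$ gives $H(Q_k/N_k)\to H(\bar Q)$. From \eqref{contra} we conclude that
\begin{equation}\label{lim}
\alpha+2\beta\le\lambda H(\bar Q).
\end{equation}

Consider next the functionals $g\mapsto N_k^{-1}\int A\zeta_k\,g(X_k)\,dx$ on $C_c(\Omega)$. They are uniformly bounded with respect to the supremum norm, so a subsequence converges for every $g$. By the Cauchy--Schwarz inequality and \eqref{tr}, the square of the limit is at most $\beta\int Ag^2$. The limit therefore has the form $\int A\bar\zeta g$, where $\int A\bar\zeta^2\le\beta$.

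Divide \eqref{rad} by $N_k$ and pass to the limit. Since $\int\tau_a\bar Q\cdot\nabla g=\int(y\cdot\bar Q)g$ and $a$ is arbitrary, we get $y\cdot\bar Q=-2A\bar\zeta$ a.e. Lemma \ref{lem:form} now gives
\[
\lambda H(\bar Q)\le\|\bar Q\|^2+2\int A\bar\zeta^2\le\alpha+2\beta .
\]
By \eqref{lim}, equality holds throughout. So $\bar\zeta=n\cdot y$ for some $n$, and
\[
\alpha=\|\bar Q\|^2,\qquad \beta=\int A\bar\zeta^2=I|n|^2 .
\]

Finally, divide the first relation in \eqref{orth} by $N_k$. Its left side tends to $\int A\bar\zeta\,y\,dy=In$. Using the second relation as well, we obtain
\[
I\beta=I^2|n|^2=\lim_{k\to\infty}\frac{Z_k}4\cdot\frac{Z_k}{N_k^2}\le\frac{I\beta}2 .
\]
Thus $\beta=0$ and $n=0$. By lemma \ref{lem:form}, $\bar Q=0$, so $\alpha=0$. This contradicts $\alpha+\beta=1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:field}]
Take $\kappa$ from lemma \ref{lem:coer}. If $\delta+\sigma\le\kappa$, we combine lemmas \ref{lem:exp} and \ref{lem:coer}, and absorb $N\sqrt\delta$ by Young's inequality. For the other case, note that $\frac12\|b+Q\|^2\ge\frac14\|Q\|^2-\frac12\|b\|^2$ and $J^{1-\gamma}\le2+2\omega_0(J)$. By \eqref{g0}, every deformation, whatever its volume, satisfies
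\begin{equation}\label{crude}
E_1(X,b')-E_1(\id,b)\ge\tfrac14\|Q\|^2-C(1+\delta).
\end{equation}
Since $Z\le C$, this proves the proposition when $\delta+\sigma>\kappa$.
\end{proof}

\section{Minimality and Stability}

Let $\kappa$ be as in proposition \ref{prop:field}. Choose $\ep_0\le1$ so small that lemma \ref{lem:b} applies, and that $C\ep_0^2\le\frac12$ for the constants $C$ in proposition \ref{prop:field} and in \eqref{crude}. If $X$ satisfies \eqref{vol} and is in standard position, then
\begin{equation}\label{final}
E_0(X)+\ep^2E_1(X,b')-E(\id)\ge\tfrac12\delta+c\,\ep^2N^2-\sigma .
\end{equation}

\begin{proof}[Proof of theorem \ref{thm1}]
Take $b'=b$ and $\sigma=0$ in \eqref{final}. Together with \eqref{g0} and \eqref{g1}, this gives \eqref{main}.

If $E(X)=E(\id)$, then $\delta=N=0$. Hence $J=1$, $X_*b=b$, and $\rho_X=\rho_0$ by \eqref{g1} and conservation of mass. Since $\rho_0$ is strictly decreasing, $|X(x)|=|x|$. Then $Z=0$ gives $X_3=x_3$ on $S_R$. So $p_\ep\circ X=p_\ep$, and the pressure is unchanged as well.

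For the second part, Jensen's inequality and \eqref{g0} give
\begin{equation}\label{jensen}
p_e\,\omega\Big(\frac{|X(\Omega)|}{|\Omega|}\Big)\le C\delta .
\end{equation}
If \eqref{vol} fails, it follows that $\delta\ge c\,p_e$. By \eqref{crude}, $E(X)-E(\id)\ge\frac12\delta-C\ep^2$. This is positive when $\ep^2/p_e$ is small enough.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
Constants may now depend on $p_e$. Put $b'=B'/\ep$, so that $\|b'-b\|\le\sigma$. By \eqref{close} and the convexity of $\Omega$, the map $X(0)$ changes distances and volumes by factors $1+O(\sigma)$. The initial total energy is therefore at most $E(\id)+C\sigma$.

Consider a time at which \eqref{vol} holds, and put $X=X(t)$ in standard position. By \eqref{close}, the potential energy \eqref{energy} differs from $E_0(X)+\ep^2E_1(X,b')$ by at most
\[
C\sigma\Big(\int_\Omega p_0J^{1-\gamma}dx+|W(\rho_X)|\Big).
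\]
The integral is at most $C(1+\delta)$ by \eqref{g0}. So is $|W(\rho_X)|$, by \eqref{E0}, \eqref{vol} and the inequality $E_0(X)\ge E_0(\id)$. For small $\sigma_0$, the energy inequality and \eqref{final} thus give
\begin{equation}\label{apriori}
\tfrac12\int\rho|v|^2dy+\tfrac14\delta+c\,\|B-\ep b\|^2\le C\sigma .
\end{equation}
The actual density satisfies $|\rho-\rho_X|\le\sigma\rho_X$. Hence \eqref{stab} follows at this time from \eqref{apriori}, \eqref{g0} and \eqref{g1}. Since $\rho_X$ and $\rho_0$ have the same mass, \eqref{g1} also gives, for every $a\in(R,R_*)$,
\[
\|\rho-\rho_0\|_{L^1}\le\sigma M+2\int(\rho_0-\rho_X)_+\,dy\le C_a\sqrt\sigma+2\big(M-m(a)\big).
\]
Taking $a$ close to $R_*$ and then $\sigma$ small proves the statement about the $L^1$ norm. This completes the case $p_e=0$.

Now let $p_e>0$. If $\sigma_0$ is small, then \eqref{vol} holds at $t=0$. By \eqref{jensen} and \eqref{apriori}, after decreasing $\sigma_0$ again we have $|X(t)(\Omega)|\le(1+\frac\kappa2)|\Omega|$ at every time at which \eqref{vol} holds. The volume is continuous in $t$, so \eqref{vol} holds on all of $[0,T)$.
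\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} K. Abe, \emph{Stability of Chandrasekhar's nonlinear force-free fields}, arXiv:2206.00899.

\bibitem{Ak} T. Akg\"un, A. Reisenegger, A. Mastrano and P. Marchant, \emph{Stability of magnetic fields in non-barotropic stars: an analytic treatment}, arXiv:1302.0273.

\bibitem{AK} V. I. Arnold and B. A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.

\bibitem{BM} J. M. Ball and J. E. Marsden, \emph{Quasiconvexity at the boundary, positivity of the second variation and elastic stability}, Arch. Rational Mech. Anal. 86 (1984), 251--277.

\bibitem{Be} L. Becerra, A. Reisenegger, J. A. Valdivia and M. Gusakov, \emph{Stability of axially symmetric magnetic fields in stars}, arXiv:2209.01042.

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal and R. M. Kulsrud, \emph{An energy principle for hydromagnetic stability problems}, Proc. Roy. Soc. London A 244 (1958), 17--40.

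\bibitem{BN} J. Braithwaite and \AA. Nordlund, \emph{Stable magnetic fields in stellar interiors}, Astron. Astrophys. 450 (2006), 1077--1095.

\bibitem{BS} J. Braithwaite and H. C. Spruit, \emph{A fossil origin for the magnetic field in A stars and white dwarfs}, Nature 431 (2004), 819--821.

\bibitem{DBM} V. Duez, J. Braithwaite and S. Mathis, \emph{On the stability of non force-free magnetic equilibria in stars}, arXiv:1009.5384.

\bibitem{FLS} P. Federbush, T. Luo and J. Smoller, \emph{Existence of magnetic compressible fluid stars}, arXiv:1402.0265.

\bibitem{Gr} A. Gruzinov, \emph{Stable magnetic fields in static stars}, arXiv:0801.4032.

\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, \emph{Nonlinear stability of fluid and plasma equilibria}, Phys. Rep. 123 (1985), 1--116.

\bibitem{JSW} J. Jang, W. A. Strauss and Y. Wu, \emph{Existence of rotating magnetic stars}, arXiv:2306.12553.

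\bibitem{Ka} E. Kaufman et al., \emph{The stability of Prendergast magnetic fields}, arXiv:2209.14339.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LS} T. Luo and J. Smoller, \emph{Existence and nonlinear stability of rotating star solutions of the compressible Euler--Poisson equations}, arXiv:gr-qc/0703033.

\bibitem{MT} P. Markey and R. J. Tayler, \emph{The adiabatic stability of stars containing magnetic fields II. Poloidal fields}, Mon. Not. R. Astron. Soc. 163 (1973), 77.

\bibitem{Mo} H. K. Moffatt, \emph{The degree of knottedness of tangled vortex lines}, J. Fluid Mech. 35 (1969), 117--129.

\bibitem{P} K. H. Prendergast, \emph{The equilibrium of a self-gravitating incompressible fluid sphere with a magnetic field I}, Astrophys. J. 123 (1956), 498.

\bibitem{R} G. Rein, \emph{Non-linear stability of gaseous stars}, Arch. Ration. Mech. Anal. 168 (2003), 115--130.

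\bibitem{T} R. J. Tayler, \emph{The adiabatic stability of stars containing magnetic fields I. Toroidal fields}, Mon. Not. R. Astron. Soc. 161 (1973), 365.

\bibitem{Wo} L. Woltjer, \emph{A theorem on force-free magnetic fields}, Proc. Natl. Acad. Sci. USA 44 (1958), 489--491.

\bibitem{Wr} G. A. E. Wright, \emph{Pinch instabilities in magnetic stars}, Mon. Not. R. Astron. Soc. 162 (1973), 339.

\bibitem{Wu} Y. Wu, \emph{On rotating star solutions to the non-isentropic Euler--Poisson equations}, J. Differential Equations 259 (2015), 7161--7198.

\bibitem{YY} X. Yan and Y. Yao, \emph{Sharp stability for the interaction energy}, Arch. Ration. Mech. Anal. 246 (2022), 603--629.

\end{thebibliography}

\end{document}
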